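\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Cor}[Le]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Ex}[Le]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\TT}{\mathbb{T}_\alpha}
\newcommand{\M}{\mathcal{M}}

\title{A short proof of the $\Phi$-inequality for martingale fractional integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Stolyarov's $\Phi$-inequality for fractional martingale transforms by a direct induction on the depth of the martingale. The argument needs no Bellman function and is the same for all $p\in(1,\infty)$. We also show that the cancellation condition on $\Phi$ has to be imposed with both signs.
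\end{abstract}

\section{Introduction}

The subject begins with a question of Maz'ya~\cite{Mazya}. Let $\Phi\colon\R^d\to\R$ be locally Lipschitz, positively homogeneous of degree $\frac{d}{d-1}$, and of mean zero on the unit sphere. Is it true that
\begin{equation*}
\Big|\int_{\R^d}\Phi(\nabla f)\Big|\le C\,\|\Delta f\|_{L_1}^{\frac{d}{d-1}},\qquad f\in C_0^\infty(\R^d)\,?
\end{equation*}
The absolute value cannot be moved under the integral sign, because $\Delta f$ may approximate a delta measure. The question is whether cancellation on delta measures alone is enough to control all functions.

Stolyarov proved a martingale version of this inequality in~\cite{St} and then used it as a guide to answer Maz'ya's question affirmatively in~\cite{StEuclid}. Long and Zou~\cite{LZ1,LZ2} have recently extended the Euclidean result to rough domains and anisotropic kernels. Our purpose is to give a simpler proof of the martingale inequality, Theorem~2.1 in~\cite{St}. Its hypothesis needs a small correction, which is explained in Remark~\ref{Signs}.

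The proof in~\cite{St}, the only one we know of, uses the Bellman function method. It carries the accumulated value $y$ of the transform through all scales as an additional variable. One then has to find a supersolution, which takes different forms for $p\le2$ and $p\ge2$, and seven lemmas go into checking it. We discard $y$ as soon as it appears. The price for this involves only an $L_q$ norm of the transform with $q<p$, and such norms are bounded by a geometric series. As a result, the inequality serves as its own induction hypothesis.

Several ingredients are borrowed. Paying for errors with the decrease of the sum of $p$th powers of masses is an idea from~\cite{St}, and so is the function $\M$ of Section~\ref{s4} for $p\le 2$. The pointwise bound~\eqref{Pointwise}, a relative of the inequality behind the Brezis--Lieb lemma~\cite{BL}, is used in~\cite{StEuclid,LZ1,LZ2}. Comparison with a point mass and the choice of the heaviest child occur in Sections~3 and~4 of~\cite{StEuclid}. What we add is the way of combining them through Lemma~\ref{Shift}.

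The theorem is stated in Section~\ref{s2} and proved in Sections~\ref{s3}--\ref{s5}, with no appeal to outside results. Section~\ref{s6} contains comments.

\section{Setting and statement}\label{s2}

We work in the model of~\cite{St}, which originates in~\cite{Janson,ASW}. Fix integers $m\ge2$ and $\ell\ge1$. Let $V\subset\R^m$ consist of the vectors whose coordinates sum to zero, and let $\T\colon V\to V\otimes\R^\ell$ be linear. Thus $\T[v]$ has $m$ coordinates $(\T[v])_i\in\R^\ell$. Fix $p\in(1,\infty)$, put $\alpha=1-\frac1p$, and let $\Phi\colon\R^\ell\to\R$ be positively $p$-homogeneous: $\Phi(ty)=t^p\Phi(y)$ for $t>0$. In particular, $\Phi(0)=0$.

Let $\{\F_n\}_{n\ge0}$ be an $m$-uniform filtration on a probability space. That is, $\F_0$ is trivial, and each atom of $\F_n$ is the union of $m$ equiprobable atoms of $\F_{n+1}$, its children, which are numbered from $1$ to $m$. A real martingale $F=\{F_n\}_n$ is \emph{simple} if there is $N$ such that $F_n=F_N$ for all $n\ge N$. The least such $N$ is the \emph{depth} of $F$, and
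\begin{equation*}
\|F\|_{L_1}=\sup_n\E|F_n|=\E|F_N|.
\end{equation*}

Put $f_n=F_n-F_{n-1}$. The values of $f_n$ on the children of an atom of $\F_{n-1}$ form a vector $v\in V$. Replacing these values with the coordinates of $\T[v]$, in every atom of $\F_{n-1}$, gives an $\R^\ell$-valued function $g_n$. The fractional transform of a simple martingale is the finite sum
\begin{equation}\label{Transform}
\TT[F]=\sum_{n\ge1}m^{-\alpha n}g_n.
\end{equation}

Let $D_j\in V$ have $m-1$ in position $j$ and $-1$ elsewhere.

\begin{Def}
The operator $\T$ is \emph{weakly canceling} (see~\cite{StWeak}) if
\begin{equation}\label{WC}
(\T[D_j])_j=0,\qquad j=1,\dots,m.
\end{equation}
The function $\Phi$ is \emph{$\T$-canceling} if, for $\sigma=1$ and for $\sigma=-1$,
\begin{equation}\label{PC}
\sum_{i\ne j}\Phi\big(\sigma(\T[D_j])_i\big)=0,\qquad j=1,\dots,m.
\end{equation}
\end{Def}

The constants hidden in $\lesssim$ and $O(\cdot)$ depend on $m$, $p$, $\T$, and $\Phi$ only. They never depend on the filtration, the martingale, or its depth.

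\begin{Th}\label{Main}
Suppose that $\T$ is weakly canceling and that the positively $p$-homogeneous function $\Phi$ is locally Lipschitz and $\T$-canceling. Then every simple martingale $F$ satisfies
\begin{equation}\label{Ineq}
\big|\E\,\Phi(\TT[F])\big|\lesssim\|F\|_{L_1}^p.
\end{equation}
If~\eqref{PC} is assumed for $\sigma=1$ only, then~\eqref{Ineq} holds for all non-negative simple martingales.
\end{Th}

\begin{Rem}\label{Signs}
In~\cite{St}, which we quote by its arXiv version, condition~\eqref{PC} is written for $\sigma=1$ only. However, the proof of Lemma~5.4 there applies it to multiples of $D_j$ of either sign, and the Euclidean theorem in~\cite{StEuclid} has both signs. Read literally, the one-sign statement is false for signed martingales, see Example~\ref{Counter}. By Corollary~\ref{Necessity}, both signs are necessary. So Theorem~\ref{Main} covers every weakly canceling $\T$ and every locally Lipschitz $\Phi$ for which~\eqref{Ineq} is true. For odd or even $\Phi$ the two conditions coincide.
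\end{Rem}

\begin{Ex}\label{Model}
The basic example in~\cite{St} is $m=3$, $\ell=1$, $p=2$,
\begin{equation*}
\T[v]=(v_3-v_2,\ v_1-v_3,\ v_2-v_1),\qquad \Phi(t)=t|t|.
\end{equation*}
Here $\T[D_1]=(0,3,-3)$ and the other $\T[D_j]$ are its cyclic shifts, so~\eqref{WC} and~\eqref{PC} hold.
\end{Ex}

\section{Splitting a martingale}\label{s3}

Let $\omega_1,\dots,\omega_m$ be the atoms of $\F_1$. Each $\omega_i$, equipped with the conditional probability, carries the $m$-uniform filtration $\{\F_{n+1}|_{\omega_i}\}_n$. Given a martingale $F$ of depth $N\ge1$, define a martingale $F^i$ on $\omega_i$, of depth less than $N$, by
\begin{equation*}
F^i_n=\tfrac1m F_{n+1}|_{\omega_i}.
\end{equation*}
Expectations, norms, and transforms that involve $F^i$ are computed in the probability space $\omega_i$. Set
\begin{equation}\label{xyz}
x_i=F_0^i,\qquad y_i=\frac1m\sum_{j=1}^m x_j(\T[D_j])_i,\qquad z_i=\|F^i\|_{L_1}.
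\end{equation}
Then $|x_i|\le z_i$ and $z_1+\dots+z_m=\|F\|_{L_1}$.

\begin{Le}\label{Split}
We have
\begin{equation}\label{Recursion}
\E\,\Phi(\TT[F])=\sum_{i=1}^m\E\,\Phi\big(y_i+\TT[F^i]\big).
\end{equation}
\end{Le}

\begin{proof}
On $\omega_i$, the difference $f_1$ equals $mx_i-\sum_jx_j$, which is the $i$th coordinate of $\sum_jx_jD_j$. Hence $g_1=my_i$ on $\omega_i$. The terms of~\eqref{Transform} with $n\ge2$ add up to $m^{-\alpha}\TT[mF^i]$ there. Since $1-\alpha=\frac1p$,
\begin{equation}\label{OnChild}
\TT[F]=m^{1/p}\big(y_i+\TT[F^i]\big)\quad\text{on }\omega_i.
\end{equation}
Apply $\Phi$ and integrate. The factor $m$ produced by homogeneity cancels the probability of $\omega_i$.
\end{proof}

The next statement is the two-sign form of Corollary~3.7 in~\cite{St}. It is not used in the proof of the theorem.

\begin{Cor}\label{Necessity}
If $\T$ is weakly canceling and~\eqref{Ineq} holds for all simple martingales, then $\Phi$ is $\T$-canceling.
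\end{Cor}

\begin{proof}
Fix $j$, $\sigma$, and $N$. Let $F$ be the martingale of depth $N$ such that $F_N=\sigma m^N$ on the atom reached by passing $N$ times to the $j$th child, and $F_N=0$ elsewhere. Then $\|F\|_{L_1}=1$, the martingale $F^j$ is of the same kind with depth $N-1$, and the other $F^i$ vanish. Also $y_i=\frac\sigma m(\T[D_j])_i$, so $y_j=0$. Applying~\eqref{Recursion} $N$ times, we get
\begin{equation}\label{Delta}
\E\,\Phi(\TT[F])=\frac{N}{m^p}\sum_{i\ne j}\Phi\big(\sigma(\T[D_j])_i\big).
\end{equation}
This is bounded in $N$ only if the sum is zero.
\end{proof}

\section{Two auxiliary estimates}\label{s4}

We want to remove the shifts $y_i$ from~\eqref{Recursion}. The cancellation conditions play no role in this section. Put
\begin{equation*}
q=\max(1,p-1),\qquad \M(s,t)=\min(s,t)\max(s,t)^{p-1},\quad s,t\ge0.
\end{equation*}
Note that $1\le q<p$.

\begin{Le}\label{Subcritical}
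Every simple martingale satisfies $\|\TT[F]\|_{L_q}\lesssim\|F\|_{L_1}$.
\end{Le}

\begin{proof}
Since $\T$ is bounded, $\|g_n\|_{L_1}\lesssim\|f_n\|_{L_1}\le2\|F\|_{L_1}$. Since $g_n$ is constant on atoms of probability $m^{-n}$, we have $\|g_n\|_{L_q}\le m^{n(1-1/q)}\|g_n\|_{L_1}$. Therefore,
\begin{equation*}
\|\TT[F]\|_{L_q}\lesssim\sum_{n\ge1}m^{n(\frac1p-\frac1q)}\|F\|_{L_1}\lesssim\|F\|_{L_1}.\qedhere
\end{equation*}
\end{proof}

\begin{Le}\label{Shift}
Let $\Phi$ be locally Lipschitz. For every $y\in\R^\ell$ and every simple martingale $F$,
\begin{equation*}
\big|\E\,\Phi(y+\TT[F])-\Phi(y)-\E\,\Phi(\TT[F])\big|\lesssim\M\big(|y|,\|F\|_{L_1}\big).
\end{equation*}
\end{Le}

\begin{proof}
First,
\begin{equation}\label{Pointwise}
|\Phi(a+b)-\Phi(a)-\Phi(b)|\lesssim\M(|a|,|b|),\qquad a,b\in\R^\ell.
\end{equation}
Indeed, by symmetry and homogeneity we may take $|b|\le|a|=1$. Then both $\Phi(a+b)-\Phi(a)$ and $\Phi(b)-\Phi(0)$ are $O(|b|)$, because $\Phi$ is Lipschitz on the ball of radius $2$.

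Let $z=\|F\|_{L_1}$; we may assume $z>0$. The function $\M(s,t)$ equals $s^{p-1}t$ for $t\le s$ and $st^{p-1}$ for $t\ge s$. So it is non-decreasing in $t$, while $\M(s,t)/t^q$ is non-increasing in $t$. Using the first property for $t\le z$ and the second for $t\ge z$, we obtain
\begin{equation*}
\M(s,t)\le\big(1+(t/z)^q\big)\M(s,z).
\end{equation*}
By Lemma~\ref{Subcritical}, this gives $\E\,\M(|y|,|\TT[F]|)\lesssim\M(|y|,z)$. It remains to take the expectation in~\eqref{Pointwise} with $a=y$ and $b=\TT[F]$.
\end{proof}

\section{Proof of the theorem}\label{s5}

\begin{proof}[Proof of Theorem~\ref{Main}]
We show by induction on the depth that $|\E\,\Phi(\TT[F])|\le K\|F\|_{L_1}^p$, with the constant $K$ specified below. At depth zero, $\TT[F]=0$. For the induction step, we normalize $\|F\|_{L_1}=1$ and use the notation~\eqref{xyz}. Let $z_k$ be the largest of the $z_i$, and let
\begin{equation*}
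r=1-z_k=\sum_{i\ne k}z_i
\end{equation*}
be the mass outside the heaviest child. Since $|x_j|\le z_j$, for every $i$ we have
\begin{equation}\label{Heavy}
|y_i|\lesssim1\qquad\text{and}\qquad y_i=\frac{x_k}{m}(\T[D_k])_i+O(r).
\end{equation}
In particular, $\M(|y_i|,z_i)\lesssim\min(|y_i|,z_i)$, so Lemmas~\ref{Split} and~\ref{Shift} yield
\begin{equation}\label{Step}
\Big|\E\,\Phi(\TT[F])-\sum_{i=1}^m\E\,\Phi(\TT[F^i])\Big|\lesssim\Big|\sum_{i=1}^m\Phi(y_i)\Big|+\sum_{i=1}^m\min(|y_i|,z_i).
\end{equation}

Both sums on the right are $O(r)$. For the first one, \eqref{Heavy} and the Lipschitz property of $\Phi$ give
\begin{equation*}
\sum_{i=1}^m\Phi(y_i)=\sum_{i=1}^m\Phi\Big(\frac{x_k}{m}(\T[D_k])_i\Big)+O(r),
\end{equation*}
and the last sum vanishes by~\eqref{WC} and~\eqref{PC}, with $\sigma$ the sign of $x_k$ (take $\sigma=1$ if $x_k=0$). For the second one, $z_i\le r$ when $i\ne k$, whereas $|y_k|\lesssim r$ by~\eqref{Heavy} and~\eqref{WC}. Thus the left hand side of~\eqref{Step} is at most $Cr$, where $C$ depends only on $m$, $p$, $\T$, and $\Phi$.

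Set $K=C/(1-2^{1-p})$. Since $z_k\le 1$ and $z_i\le\frac12$ for $i\ne k$, the induction hypothesis gives
\begin{equation*}
\big|\E\,\Phi(\TT[F])\big|\le K\sum_{i=1}^m z_i^p+Cr\le K\big(1-r+2^{1-p}r\big)+Cr=K.
\end{equation*}
This completes the induction. If $F$ is non-negative, then so are all the $F^i$ and $x_i$, and~\eqref{PC} is used with $\sigma=1$ only.
\end{proof}

\section{Comments and an open question}\label{s6}

We first justify the claim made in Remark~\ref{Signs}.

\begin{Ex}\label{Counter}
Let $m=4$, $\ell=1$, $p=2$, and, with indices taken modulo $4$,
\begin{equation*}
(\T[v])_i=\tfrac14(v_{i+1}+v_{i+2}-2v_{i+3}),\qquad
\Phi(t)=\begin{cases}2t^2,&t\ge0,\\-t^2,&t<0.\end{cases}
\end{equation*}
The $j$th coordinate of $\T[D_j]$ is zero, and the others are $1,1,-2$ in some order. So~\eqref{WC} holds, and the sum in~\eqref{PC} equals $2+2-4=0$ for $\sigma=1$. For $\sigma=-1$ it equals $-1-1+8=6$. By~\eqref{Delta}, for every $N$ there is a simple martingale with $\|F\|_{L_1}=1$ and $\E\,\Phi(\TT[F])=3N/8$.
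\end{Ex}

\begin{Rem}
The upper bound for the Bellman function obtained in~\cite{St} also follows. Theorem~\ref{Main} and Lemma~\ref{Shift} give
\begin{equation*}
\E\,\Phi(y+\TT[F])\le\Phi(y)+C_1\M(|y|,z)+C_2z^p,\qquad z=\|F\|_{L_1}.
\end{equation*}
Here $\M(s,t)=\min(s^{p-1}t,st^{p-1})$ if $p\le2$, and $\M(s,t)\le s^{p-1}t+st^{p-1}$ for all $p$. These are the two majorants in Theorem~3.1 of~\cite{St}. We neither use nor reprove the fact that they are supersolutions.
\end{Rem}

The induction is short enough to keep track of the constants.

\begin{Ex}[Example~\ref{Model} continued]
Let $z=\|F\|_{L_1}$. We have $y_1=x_3-x_2$ and cyclically, so $|y_i|\le z-z_i$. By~\eqref{OnChild},
\begin{equation*}
\|\TT[F]\|_{L_1}\le3^{-1/2}\Big(2z+\sum_i\|\TT[F^i]\|_{L_1}\Big),
\end{equation*}
whence $\|\TT[F]\|_{L_1}\le(1+\sqrt3)z$ by induction. The left hand side of~\eqref{Pointwise} is at most $2|a||b|$. Next, by a computation credited to Slavin in~\cite{St}, with indices modulo $3$,
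\begin{equation*}
\Big|\sum_i y_i|y_i|\Big|=\Big|\sum_i x_i\big(|y_{i+1}|-|y_{i+2}|\big)\Big|\le\sum_i z_i|y_i|,
\end{equation*}
because $y_1+y_2+y_3=0$. So the left hand side of~\eqref{Step} does not exceed
\begin{equation*}
(3+2\sqrt3)\sum_i z_i|y_i|\le(3+2\sqrt3)\Big(z^2-\sum_i z_i^2\Big).
\end{equation*}
By induction, \eqref{Ineq} holds in this case with the constant $3+2\sqrt3$.
\end{Ex}

We do not claim that this constant is optimal. The question of the sharp constant, raised at the end of~\cite{St}, is left open here.

\end{document}
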